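\documentclass{amsart}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Natural cones and the ordered Shilov boundary]{Natural cones and
the ordered noncommutative Shilov boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Blecher and Neal that the ordered
noncommutative Shilov boundary of an operator space has a universal property
with completely positive arrows. The proof uses no second duals and no
partial isometries. Their place is taken by an approximate identity and one
$2\times 2$ matrix.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the behaviour of operator positivity under passage to the
noncommutative Shilov boundary, or ternary envelope, ${\mathcal T}(X)$ of an
operator space $X$ (see \cite{Ham,BLM}). The envelope is a quotient of every
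ternary ring of operators (TRO) generated by a completely isometric copy of
$X$. If $X$ is ordered, one would like the quotient map to respect the order.
Blecher and Neal equipped ${\mathcal T}(X)$ with a canonical cone, and showed
in \cite[Theorem 5.3]{BN} that the quotient map is completely positive, and
maps cone onto cone, whenever the cone of the generated TRO is as small as
possible. The purpose of this note is to give an elementary proof of that
theorem.

The proof in \cite{BN} takes place in the second dual. It rests on the
correspondence between natural cones and open tripotents, on the theory of
range tripotents and their suprema, and on results about quotients and
matrix amplifications of these objects. The only other argument we know of
is the one in \cite[Theorem 2.2]{BKNW}, which treats selfadjoint operator
spaces. It too works in the second dual, using the central tripotents of
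\cite{BW}. None of this theory is needed here. Besides elementary
C*-algebra theory, we assume only the standard properties of ternary
morphisms and the existence of the (unordered) ternary envelope, both
recalled below.

In Section 2 we show that natural cones can be pulled back and pushed
forward. The theorem is deduced from these two facts in a few lines in
Section 3. Several ingredients have precedents. Lemma \ref{basic} is in
\cite[Sections 1 and 2]{BN}, and we prove it by a square root argument
found in the proof of \cite[Theorem 2.3]{BKNW}. Direct sums are used in
\cite[Section 3]{BN} to intersect natural cones. Theorem \ref{push} is the
cone form of \cite[Proposition 3.5]{BN}, and a variant of that proposition
gives surjectivity in \cite{BKNW}. The matrix in Lemma \ref{net} is modelled
on those in \cite[Proposition 2.3]{BN}, and is built from a column of
Halmos's unitary dilation \cite{Hal}. Our contribution is twofold. First, a
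pullback gives positivity of the quotient map at once. Second, an arbitrary
net of contractions defines a natural cone by a norm limit, and this yields
a direct proof of Theorem \ref{push}.

Let us fix terminology. All limits are in norm, and $|z|=(z^*z)^{1/2}$.
A {\em TRO} is a closed subspace $Z$ of a C*-algebra $B$ such that
$xy^*z\in Z$ for $x,y,z\in Z$. The closed spans of the products $x^*y$ and
$xy^*$ are C*-algebras, written $Z^*Z$ and $ZZ^*$, and $Z(Z^*Z)\subset Z$.
A {\em ternary morphism} is a linear map between TROs which preserves the
product $xy^*z$. We use the following facts, for which see \cite{Ham} or
\cite[Section 8.3]{BLM}.

\begin{itemize}
\item[(A)] A ternary morphism $\theta:Z\to W$ is contractive, and is
isometric if it is one-to-one. There is a $*$-homomorphism
$\pi=\pi_\theta:Z^*Z\to W^*W$ with $\pi(x^*y)=\theta(x)^*\theta(y)$ for
$x,y\in Z$. Consequently
\begin{equation}\label{pi}
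\theta(zb)=\theta(z)\pi(b),\qquad \pi(|z|)=|\theta(z)|,
\qquad z\in Z,\ b\in Z^*Z.
\end{equation}
\item[(B)] An operator space $X$ has a {\em ternary envelope}. This is a
complete isometry $j$ of $X$ into a TRO ${\mathcal T}(X)$ generated by
$j(X)$, such that whenever $i$ is a complete isometry of $X$ into a TRO $W$
generated by $i(X)$, there is a unique surjective ternary morphism
$\theta:W\to{\mathcal T}(X)$ with $\theta\circ i=j$.
\end{itemize}

A map $\theta$ between spaces with cones is {\em positive} if it takes cone
into cone, and {\em completely positive} if each amplification $\theta_n$
does the same for the given cones of $n\times n$ matrices. A TRO
$Z\subset B$ inherits the cones $M_n(Z)\cap M_n(B)_+$. We write
$Z_+=Z\cap B_+$, and $J(Z)=Z\cap Z^*\cap Z^*Z\cap ZZ^*$.

\begin{lemma}\label{basic}
Let $Z\subset B$ and $W\subset C$ be TROs in C*-algebras.
\begin{itemize}
\item[(1)] $J(Z)$ is a C*-subalgebra of $B$, and
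$M_n(Z)\cap M_n(B)_+=M_n(J(Z))_+$ for all $n$. In particular, $J(Z)$ is the
span of $Z_+$.
\item[(2)] A positive ternary morphism $\theta:Z\to W$ restricts to a
$*$-homomorphism $J(Z)\to J(W)$. Hence $\theta$ is completely positive, and
$\theta(Z_+)$ is closed.
\end{itemize}
\end{lemma}

\begin{proof}
(1) \ The space $J(Z)$ is closed and selfadjoint. If $a,b\in J(Z)$, then
$ab$ and $b^*a^*$ lie in $Z(Z^*Z)\subset Z$, and $ab$ lies in the algebras
$Z^*Z$ and $ZZ^*$. So $ab\in J(Z)$. A positive $x\in M_n(Z)$ satisfies
$x=x^*=(x^*x)^{1/2}=(xx^*)^{1/2}$, so its entries are in $J(Z)$.

(2) \ For $a\in Z_+$ we have $\theta(a)=|\theta(a)|=\pi(a)$ by \eqref{pi}.
Thus $\theta$ agrees with $\pi$ on $J(Z)$, which it maps into the span
$J(W)$ of $W_+$. Complete positivity follows from (1), and $\theta(Z_+)$ is
the positive cone of the C*-algebra $\pi(J(Z))$.
\end{proof}

\section{Natural cones and ternary morphisms}

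As in \cite{BN}, a subset ${\mathfrak d}$ of a TRO $Z$ is a {\em natural
cone} if ${\mathfrak d}=\varphi^{-1}(C_+)$ for some one-to-one ternary
morphism $\varphi$ from $Z$ into a C*-algebra $C$. We then say that
$\varphi$ {\em defines} ${\mathfrak d}$. Such a cone comes with the matrix
cones ${\mathfrak d}_n=\varphi_n^{-1}(M_n(C)_+)$, and with an {\em associated
C*-algebra}, namely ${\rm Span}({\mathfrak d})\cong J(\varphi(Z))$. Neither
depends on the choice of $\varphi$: if $\psi$ also defines ${\mathfrak d}$,
apply Lemma \ref{basic} (2) to $\psi\circ\varphi^{-1}$ and its inverse. Thus
a TRO with a natural cone may always be regarded as lying in a C*-algebra,
with the inherited order, and Lemma \ref{basic} applies to it.

\begin{lemma}\label{pull}
If $\theta:Z\to W$ is a ternary morphism, and ${\mathfrak d}$ and
${\mathfrak e}$ are natural cones in $Z$ and $W$, then
${\mathfrak d}\cap\theta^{-1}({\mathfrak e})$ is a natural cone, with matrix
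cones ${\mathfrak d}_n\cap\theta_n^{-1}({\mathfrak e}_n)$. Also, the
intersection of a nonempty family of natural cones in $Z$ is natural, and
its matrix cones are the intersections of their matrix cones.
\end{lemma}

\begin{proof}
If $\varphi$ and $\psi$ define ${\mathfrak d}$ and ${\mathfrak e}$, use the
one-to-one ternary morphism $\varphi\oplus(\psi\circ\theta)$. For the second
assertion, use the direct sum of morphisms defining the given cones.
\end{proof}

The next lemma is the key step. Nothing is assumed about the net in it
beyond a norm bound.

\begin{lemma}\label{net}
Let $(u_\lambda)$ be a net of contractions in a TRO $W$. Then
$${\mathfrak k}=\{w\in W:\ u_\lambda^*w\to|w|\}$$
is a natural cone in $W$, and $u_\lambda|w||u_\lambda|\to w$ for every
$w\in{\mathfrak k}$.
\end{lemma}

\begin{proof}
Let $C$ be a unital C*-algebra containing $W$. Let $Q$ be the C*-algebra of
bounded nets in $C$ over the given directed set, modulo the nets tending to
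$0$. We embed $C$ in $Q$ as the constant nets, and write $u$ for the class
of $(u_\lambda)$. Then $\|u\|\leq 1$, and
${\mathfrak k}=\{w\in W:u^*w=|w|\}$. Put $\Delta=(1-uu^*)^{1/2}$ and
$$\varphi(w)=\begin{bmatrix}u^*w&0\\ \Delta w&0\end{bmatrix}\in M_2(Q),
\qquad w\in W.$$
Since $uu^*+\Delta^2=1$, we have $\varphi(v)^*\varphi(w)=v^*w\oplus 0$.
It follows that $\varphi$ is a one-to-one ternary morphism, and that
$|\varphi(w)|=|w|\oplus0$. An element is positive iff it equals its modulus,
so $\varphi(w)\geq0$ iff $u^*w=|w|$ and $\Delta w=0$. The first of these
equations implies the second, because
$$(\Delta w)^*(\Delta w)=w^*w-(u^*w)^*(u^*w).$$
Hence $\varphi$ defines ${\mathfrak k}$.

If $w\in{\mathfrak k}$, then $\Delta^2w=0$ gives $w=uu^*w=u|w|$. Therefore
$u^*u|w|=u^*w=|w|$, and so
$$(1-|u|)|w|=(1+|u|)^{-1}(1-u^*u)|w|=0.$$
Taking adjoints, $|w||u|=|w|$. Thus $w=u|w||u|$ in $Q$, which is the last
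assertion.
\end{proof}

\begin{theorem}\label{push}
A surjective ternary morphism $\theta:Z\to W$ maps each natural cone of $Z$
onto a natural cone of $W$.
\end{theorem}

\begin{proof}
We may suppose that the given cone is $Z_+$. Let $(e_\lambda)$ be an
approximate identity of positive contractions for $J(Z)$, let
$u_\lambda=\theta(e_\lambda)$, and let ${\mathfrak k}\subset W$ be the
natural cone of Lemma \ref{net}. We show that $\theta(Z_+)={\mathfrak k}$.

If $a\in Z_+$, then
$$u_\lambda^*\theta(a)=\pi(e_\lambda a)\to\pi(a)=|\theta(a)|.$$
So $\theta(Z_+)\subset{\mathfrak k}$. That is, $\theta$ is positive when $W$
is ordered by ${\mathfrak k}$, and hence $\theta(Z_+)$ is closed by Lemma
\ref{basic} (2).

Conversely, let $w\in{\mathfrak k}$, and choose $z\in Z$ with $\theta(z)=w$.
The element $e_\lambda|z|e_\lambda$ is positive, and it lies in $Z$ since
$e_\lambda\in Z$ and $|z|e_\lambda\in Z^*Z$. By \eqref{pi} and Lemma
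\ref{net},
$$\theta(e_\lambda|z|e_\lambda)=u_\lambda\,\pi(|z|)\,\pi(e_\lambda)
=u_\lambda|w||u_\lambda|\to w.$$
Thus $w$ belongs to the closed set $\theta(Z_+)$.
\end{proof}

\section{The ordered Shilov boundary}

Let $X$ be an operator space with {\em matrix cones}
${\mathfrak c}=({\mathfrak c}_n)$. As in \cite{BN}, this means that
${\mathfrak c}_n$ is a cone in $M_n(X)$, and that the diagonal entries of its
elements lie in ${\mathfrak c}_1$. If $i$ is a linear map from $X$ into a
TRO, we say that a natural cone ${\mathfrak d}$ {\em contains}
$i({\mathfrak c})$ if $i_n({\mathfrak c}_n)\subset{\mathfrak d}_n$ for all
$n$. The {\em ordered ternary envelope} ${\mathcal T}^o(X)$ is
${\mathcal T}(X)$, ordered by the intersection ${\mathcal T}^o(X)_+$ of all
natural cones containing $j({\mathfrak c})$.

This makes sense as soon as there is a completely positive complete isometry
$i$ from $X$ into a C*-algebra. Indeed, let $W$ be the TRO generated by
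$i(X)$, and let $\theta:W\to{\mathcal T}(X)$ be as in (B). By Theorem
\ref{push} the cone $\theta(W_+)$ is natural. For this cone $\theta$ is
completely positive, by Lemma \ref{basic} (2), and hence so is
$j=\theta\circ i$. Thus
\begin{equation}\label{one}
\theta(W_+)\ \text{is a natural cone containing}\ j({\mathfrak c}).
\end{equation}
The family being intersected is therefore nonempty, and by Lemma \ref{pull},
${\mathcal T}^o(X)_+$ is itself a natural cone containing $j({\mathfrak c})$.

\begin{theorem}[Blecher--Neal]\label{main}
Let $X$ be an operator space with matrix cones ${\mathfrak c}$, let $i$ be a
completely positive complete isometry of $X$ into a C*-algebra $B$, and let
$W$ be the TRO generated by $i(X)$. Assume that no natural cone of $W$
strictly smaller than $W_+=W\cap B_+$ contains $i({\mathfrak c})$. Then the
ternary morphism $\theta:W\to{\mathcal T}^o(X)$ with $\theta\circ i=j$ is
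completely positive, and
$$\theta(W\cap B_+)={\mathcal T}^o(X)_+ .$$
Moreover, $\theta$ restricts to a $*$-homomorphism from the C*-algebra
associated with $W_+$ onto the one associated with ${\mathcal T}^o(X)_+$.
\end{theorem}

\begin{proof}
Write ${\mathfrak e}={\mathcal T}^o(X)_+$. By Lemma \ref{pull},
$W_+\cap\theta^{-1}({\mathfrak e})$ is a natural cone, and it contains
$i({\mathfrak c})$ because $\theta\circ i=j$. By hypothesis it equals $W_+$,
so that $\theta(W_+)\subset{\mathfrak e}$. The reverse inclusion holds by
\eqref{one} and the definition of ${\mathfrak e}$. By Lemma \ref{basic} (2),
$\theta$ is completely positive, and restricts to a $*$-homomorphism between
the associated C*-algebras. This is surjective, since these algebras are
spanned by $W_+$ and by ${\mathfrak e}=\theta(W_+)$.
\end{proof}

{\bf Remarks.} 1) \ By Lemma \ref{pull}, the hypothesis on $W_+$ is
equivalent to $W_+$ being the intersection of the natural cones containing
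$i({\mathfrak c})$. The nonmatricial version of the theorem, in which $X$ has
a single cone and $i$ is a positive complete isometry, has the same proof,
with `contains' read at the level $n=1$ only.

2) \ In the matricial case too, one may read `contains' at the level $n=1$,
either in the hypothesis or in the definition of ${\mathcal T}^o(X)$, without
changing anything. To see this, let $i$ be a completely positive map from $X$
into a naturally ordered TRO $Z$, and let $\psi$ define another natural cone
of $Z$, with $\psi(i({\mathfrak c}_1))$ consisting of positive elements.
By \eqref{pi}, the set $R=\{a\in J(Z):\psi(a)=\pi_\psi(a)\}$ is a closed
right ideal of $J(Z)$, and $i({\mathfrak c}_1)\subset R$. Any
$y\in i_n({\mathfrak c}_n)$ lies in $M_n(J(Z))_+$, and $y_{kk}\in R$. Since
$y_{kl}y_{kl}^*\leq\|y\|\,y_{kk}$, we have
$y_{kl}=\lim_m y_{kk}^{1/m}y_{kl}\in R$. Hence
$\psi_n(y)=(\pi_\psi)_n(y)\geq0$.

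\medskip

{\bf Closing remark.} The same method proves the selfadjoint theorem
\cite[Theorem 2.2]{BKNW}, which until now has needed a separate argument.
There the TROs are selfadjoint, and all morphisms, including those defining
natural cones, are $*$-linear. The only new point is that the cone
${\mathfrak k}$ in the proof of Theorem \ref{push} must be defined by a
$*$-linear morphism. In this setting $J(Z)=Z\cap Z^*Z$ is an ideal in the
C*-algebra generated by $Z$, so $(e_\lambda)$ may be chosen with
$e_\lambda z-ze_\lambda\to0$ for all $z\in Z$ (see
\cite[Theorem 3.12.14]{P}). Applying $\pi$, we see that the selfadjoint
contraction $u\in Q$ commutes with $W$. Represent $Q$ faithfully and unitally
on a Hilbert space, and let $p$ and $q$ be the projections onto the kernels
of $u-1$ and $u+1$. These commute with $W$, so
$$w\mapsto(2p-1)w\oplus(1-2q)w$$
is a one-to-one $*$-linear ternary morphism. The image of $w$ is positive iff
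both summands equal $|w|$, that is, iff $(p+q)w=w$ and $(p-q)w=|w|$. These
two equations imply $uw=|w|$. Conversely, $uw=|w|$ forces $(1-u^2)w=0$, as in
Lemma \ref{net}, and the two equations follow. So this morphism defines
${\mathfrak k}$.

\end{document}
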